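\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\cc}{\mathfrak c}
\newcommand{\HH}{\mathcal H}

\begin{document}

\title[On the Effros theorem]{On the Effros theorem for non-metrizable compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether the Effros theorem holds for homogeneous compacta of uncountable weight below the continuum. Consistently with an arbitrarily large continuum, it holds for all such compacta with Knaster's property, in particular for the separable and the dyadic ones. Examples in ZFC show that neither the chain condition nor the bound on the weight can be dropped. It follows that ZFC does not decide whether every homogeneous Dugundji compactum of weight $\omega_1$ is a coset space.
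\end{abstract}

\maketitle

\section{Introduction}

Effros \cite{ef} proved the following theorem (other proofs are in \cite{an} and \cite{vm}): \textit{Every continuous transitive action of a Polish group on a Polish space $X$ is micro-transitive, that is, $Ux$ is a neighborhood of $x$ whenever $x\in X$ and $U$ is a neighborhood of the identity}. Ungar \cite{un} deduced that every homogeneous metrizable compactum is a {\em coset space}, i.e. is homeomorphic to the quotient of a topological group by a closed subgroup. In fact, a homogeneous compactum is a coset space exactly when its homeomorphism group acts micro-transitively.

For non-metrizable compacta the theorem fails. Counterexamples were found by Fedorchuk \cite{fe}, Bellamy--Porter \cite{bp}, Charatonik \cite{ch} and van Mill--Ridderbos \cite{mr}. Positive results are available under special assumptions. Ford \cite{fo} treated strongly locally homogeneous spaces, and Kozlov \cite{ko} showed that a weakly micro-transitive action of a \v Cech-complete group is micro-transitive. As far as we know, all earlier counterexamples have weight at least $\cc$, and the following problem has remained open: does the Effros theorem hold for homogeneous compacta of uncountable weight below $\cc$?

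The natural test class is that of {\em Dugundji compacta}, which by \cite{ha} are the compact absolute extensors in dimension $0$. This class contains all metrizable compacta, all compact groups and, by a theorem of Uspenskij \cite{us}, all compact coset spaces of $\aleph_0$-bounded groups. It turns out that only a chain condition is needed. A space has {\em property K} (Knaster's property) if every uncountable family of non-empty open sets has an uncountable subfamily in which any two members meet. Separable spaces and dyadic compacta have property K, and every Dugundji compactum is dyadic.

Our main result on compacta is the following.

\begin{thm}\label{main}
Let $\kappa>\omega_1$ be a regular cardinal with $\kappa^{<\kappa}=\kappa$. There is a ccc forcing extension in which $\cc=\kappa$ and every homogeneous compactum with property K and of weight $<\cc$ is a coset space.
\end{thm}

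For compacta of countable weight this is Ungar's theorem. Both restrictions in Theorem \ref{main} are needed, and this can be shown in ZFC.

\begin{thm}\label{examples}
There are homogeneous compacta of each of the following kinds which are not coset spaces:
\begin{itemize}
\item[(a)] a one-dimensional separable Dugundji continuum of weight $\cc$;
\item[(b)] a compactum of weight $\omega_1$.
\end{itemize}
\end{thm}

Under the Continuum Hypothesis the space in (a) has weight $\omega_1$. So the two theorems together give an independence result.

\begin{cor}
The statement ``every homogeneous Dugundji compactum of weight $\omega_1$ is a coset space'' is independent of ZFC. The same is true with ``dyadic'' or ``separable'' in place of ``Dugundji''.
\end{cor}

We do not know whether property K can be weakened to the countable chain condition in Theorem \ref{main}. That theorem is a special case of Theorem \ref{general}, which deals with arbitrary complete groups of weight $<\cc$ and also yields an open mapping theorem for them.

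\section{Some auxiliary results}

All spaces are Tychonoff. A topological group is called {\em complete} if it is complete in its two-sided uniformity. For a compactum $X$ we write $\HH(X)$ for the group of homeomorphisms of $X$ onto itself with the compact-open topology. The sets
$$\{h\in\HH(X):|\varphi(h(x))-\varphi(x)|<\varepsilon\mbox{ for all }x\in X\},$$
where $\varphi:X\to\mathbb R^m$ is continuous and $\varepsilon>0$, form a base at the identity. The first proposition is well known.

\begin{pro}\label{coset}
Let $X$ be an infinite compactum. Then $\HH(X)$ is a complete topological group of weight $\leq w(X)$ acting continuously on $X$. If $X$ is homogeneous, then $X$ is a coset space if and only if this action is micro-transitive.
\end{pro}
\begin{proof}
For the weight, see \cite[Theorem 3.4.16]{en}. If $(h_i)$ is a two-sided Cauchy net, then $(h_i)$ and $(h_i^{-1})$ converge uniformly to mutually inverse continuous maps. So $\HH(X)$ is complete.

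If the action is transitive and micro-transitive, then $h\mapsto h(x)$ is an open continuous surjection. Hence $X$ is the quotient of $\HH(X)$ by the stabilizer of $x$. Conversely, if $X=G/G_0$, then $G$ acts on $X$ continuously and micro-transitively. The induced homomorphism $G\to\HH(X)$ is continuous, so $\HH(X)$ acts micro-transitively too.
\end{proof}

\begin{cor}\label{test}
Let $S$ be a non-empty nowhere dense subset of a compactum $X$. If $h(S)\subset S$ for all $h$ in some neighborhood of the identity of $\HH(X)$, then $X$ is not a coset space.
\end{cor}

For the first example we use a form of Shchepin's spectral theorem \cite{sc}, taken from Shchepin--Valov \cite[Proposition 2.1]{sv}.

\begin{pro}\label{factor}
Let $X$ be a closed subset of a product of compact metric spaces and $h\in\HH(X)$. Every countable set of indices is contained in a countable set $M$ for which there is $h_M\in\HH(\mathrm{pr}_M(X))$ with $\mathrm{pr}_M\circ h=h_M\circ\mathrm{pr}_M$ on $X$. Here $\mathrm{pr}_M$ is the projection onto the subproduct indexed by $M$.
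\end{pro}

We follow \cite{ku} for forcing. A poset has {\em property K} if for every sequence $(r_\xi)_{\xi<\omega_1}$ of its elements there is an uncountable $J\subset\omega_1$ such that the $r_\xi$, $\xi\in J$, are pairwise compatible. The next two statements are standard.

\begin{lem}\label{absolute}
Let $N[H]$ be a generic extension of a model $N$ by a poset which has property K in $N$. A poset $R\in N$ has property K in $N$ if and only if it has property K in $N[H]$.
\end{lem}
\begin{proof}
The forcing is ccc, so both models have the same $\omega_1$. Suppose $R$ has property K in $N$, and let a condition $s$ force that $(\dot r_\xi)_{\xi<\omega_1}$ is a sequence in $R$. Choose $s_\xi\leq s$ and $r_\xi\in R$ with $s_\xi\Vdash\dot r_\xi=r_\xi$. Take an uncountable $J$ such that the $r_\xi$, $\xi\in J$, are pairwise compatible. Some extension of $s$ forces that $\{\xi\in J:s_\xi\in\dot H\}$ is uncountable. Otherwise, by the ccc, $s$ would force this set to be bounded by a fixed countable ordinal, which is impossible since $s_\xi\Vdash s_\xi\in\dot H$. Thus $R$ has property K in $N[H]$.

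Conversely, suppose $R$ has property K in $N[H]$, and let $(r_\xi)_{\xi<\omega_1}\in N$. There are a name $\dot J$ and a condition $s$ forcing that $\dot J$ is uncountable and that the $r_\xi$, $\xi\in\dot J$, are pairwise compatible. For uncountably many $\xi$ there is $s_\xi\leq s$ forcing $\xi\in\dot J$. Uncountably many of these $s_\xi$ are pairwise compatible, and then so are the corresponding $r_\xi$.
\end{proof}

\begin{pro}\label{model}
Let $\kappa>\omega_1$ be regular with $\kappa^{<\kappa}=\kappa$ in the ground model $N_0$. There are a generic extension $N^*$ of $N_0$ and an increasing chain $\{N_\alpha:\alpha<\kappa\}$ of intermediate models such that:
\begin{itemize}
\item[(1)] $N^*$ is a generic extension of each $N_\alpha$ by a poset having property K in $N_\alpha$;
\item[(2)] every bounded subset of $\kappa$ in $N^*$ belongs to some $N_\alpha$;
\item[(3)] if $Q\in N^*$ is a poset on an ordinal $<\kappa$ and has property K in $N^*$, then for cofinally many $\alpha$ we have $Q\in N_\alpha$ and $N_{\alpha+1}=N_\alpha[g]$ with $g$ a $Q$-generic filter over $N_\alpha$;
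\item[(4)] in $N^*$ we have $\cc=\kappa$, and any family of fewer than $\cc$ dense subsets of a poset with property K is met by a filter.
\end{itemize}
\end{pro}
\begin{proof}
This is the model of Martin's axiom for property K due to Kunen--Tall \cite{kt}. Take the finite support iteration of length $\kappa$ from \cite[VIII.6]{ku}, with a bookkeeping which lists cofinally often each nice name for a partial order on an ordinal $<\kappa$. Let $N_\alpha$ be the model obtained after $\alpha$ steps. At step $\alpha$ force with the listed poset if it has property K in $N_\alpha$, and with the trivial poset otherwise.

Finite support iterations preserve property K \cite{kt}. Applying this to the tails of the iteration, we obtain (1). Item (2) follows from the ccc and the regularity of $\kappa$. By (1) and Lemma \ref{absolute}, a poset $Q$ as in (3) has property K in every $N_\alpha$ containing it, so the bookkeeping gives (3).

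The count of nice names gives $\cc\leq\kappa$, and (3) applied to Cohen forcing gives $\cc\geq\kappa$. Given fewer than $\kappa$ dense subsets of a poset with property K, pass to a subposet of size $<\kappa$ in which compatibility is unchanged and the traces of these sets are dense. It has property K, and (2) and (3) provide the required filter.
\end{proof}

\section{Homeomorphisms on pinched products}

This section contains the proof of Theorem \ref{examples} and uses only ZFC. The first example is a fibre product in which a different coordinate degenerates over each point of the base. We claim no novelty for this way of obtaining homogeneous spaces; compare \cite{bp}, \cite{ch} and \cite{pa}. What we need is that the resulting space can be Dugundji.

A compactum $X$ is an $AE(n)$ if every map into $X$ from a closed subset of a compactum $Z$ with $\dim Z\leq n$ extends over $Z$. For comparison with the next theorem, recall that every homogeneous non-metrizable compact absolute retract is a Tychonoff cube \cite{sc2}, and hence a coset space.

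\begin{thm}\label{ae}
For every $n\geq0$ there is a separable homogeneous $AE(n)$-continuum of weight $\cc$ which is not a coset space. For $n=0$ it is one-dimensional.
\end{thm}
\begin{proof}
Let $B=\mathbb S^{n+1}$ with the Euclidean metric $d$. For $M\subset B$ put
$$X_M=\{(b,(z_p)_{p\in M})\in B\times(\mathbb R^{n+1})^M:|z_p|=d(b,p)\mbox{ for all }p\in M\}.$$
This is a closed subset of a product of $B$ and closed balls. Let $X=X_B$. We denote by $\pi$ the projection of any $X_M$ onto $X_\varnothing=B$, and by $S_b\subset X$ the fibre over $b$. The formula $\rho(b,\sigma)=(b,(d(b,p)\sigma_p)_{p\in M})$ defines a continuous surjection $\rho:B\times(\mathbb S^n)^M\to X_M$. Hence $X$ is separable and each $S_b$ is nowhere dense. Since $S_b$ is homeomorphic to $(\mathbb S^n)^{\cc}$, we have $w(X)=\cc$.

Let $B'$ be a connected set with $M\subset B'\subset B$. The sets $\rho(B'\times\{\sigma\})$ are connected, and two of them meet if the corresponding $\sigma$'s differ in one coordinate only. So the union of those for which $\sigma$ differs from a fixed point of $(\mathbb S^n)^M$ in finitely many coordinates is connected. This union is dense in the part of $X_M$ lying over $B'$. Therefore $X$ is connected, and
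\begin{itemize}
\item[(5)] $X_M\setminus\pi^{-1}(r)$ is connected for every $r\in B\setminus M$.
\end{itemize}
If $n=0$ and $M$ is finite, then $X_M$ is a finite graph. Since $X$ is the inverse limit of these graphs, $\dim X=1$ in this case.

An isometry $f$ of $B$ induces the homeomorphism $(b,(z_p))\mapsto(f(b),(z_{f^{-1}(p)}))$ of $X$. The group $O(n+1)^B$ acts on $X$ coordinatewise and is transitive on each $S_b$. So $X$ is homogeneous.

To see that $X$ is an $AE(n)$, we use Alexandroff's theorem: a map into $\mathbb S^m$ from a closed subset of a normal space of dimension $\leq m$ extends over the whole space. Let $Z$ be a compactum with $\dim Z\leq n$, and let $(\beta,(\zeta_p))$ map a closed set $Z_0\subset Z$ into $X$. First extend $\beta$ over $Z$. For each $p$ the open set $Z_p=Z\setminus\beta^{-1}(p)$ is $\sigma$-compact, hence normal and of dimension $\leq n$. So $\zeta_p/|\zeta_p|$ extends from $Z_0\cap Z_p$ to a map $Z_p\to\mathbb S^n$. Multiplying this map by $d(\beta(\cdot),p)$ and setting it equal to $0$ outside $Z_p$, we obtain the required extension of $\zeta_p$.

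It remains to show that $X$ is not a coset space. Fix $e\in\mathbb S^n$. For $q\in B\setminus M$ define $\varphi_q:X_M\times\mathbb S^n\to X$ as follows. The point $\varphi_q(u,v)$ projects to $u$, its $q$-th coordinate is $d(\pi(u),q)v$, and its $p$-th coordinate is $d(\pi(u),p)e$ for $p\notin M\cup\{q\}$. A map is called {\em essential} if it is not homotopic to a constant map.

\begin{claim}\label{essential}
Suppose $h\in\HH(X)$ induces a homeomorphism $h_M$ of $X_M$, and let $q,r\in B\setminus M$. If for some $u_0\in X_M$ the map $v\mapsto z_r(h(\varphi_q(u_0,v)))$ is an essential map of $\mathbb S^n$ into $\mathbb R^{n+1}\setminus\{0\}$, then $h(S_q)\subset S_r$.
\end{claim}
We have $|z_r(h(\varphi_q(u,v)))|=d(\pi(h_M(u)),r)$. So the maps $v\mapsto z_r(h(\varphi_q(u,v)))$ take values in $\mathbb R^{n+1}\setminus\{0\}$ exactly when $u$ lies in $\Omega=h_M^{-1}(X_M\setminus\pi^{-1}(r))$. Their homotopy class is locally constant on $\Omega$, and $\Omega$ is connected by (5). Hence all of them are essential. If $\pi(u)=q$, then $\varphi_q(u,\cdot)$ is constant, so $u\notin\Omega$. This means that $\pi(h_M(u))=r$, which proves the claim.

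Let $h\in\HH(X)$. By Proposition \ref{factor}, $h$ induces a homeomorphism $h_M$ of $X_M$ for some countable $M\subset B$. Take $q\notin M$ and $u_0\in X_M$ with $\pi(u_0)\neq q$. The fibres of $X\to X_M$ are products of spheres, one of which may have radius zero. The map $\varphi_q(u_0,\cdot)$ is essential in the fibre over $u_0$, so $h\circ\varphi_q(u_0,\cdot)$ is essential in the fibre over $h_M(u_0)$. Hence one of its coordinates, say the $r$-th, is essential, and Claim \ref{essential} yields $h(S_q)\subset S_r$.

Thus, for any $\sigma,\sigma'\in(\mathbb S^n)^B$, the maps $\pi\circ h\circ\rho(\cdot,\sigma)$ and $\pi\circ h\circ\rho(\cdot,\sigma')$ agree on the dense set $B\setminus M$, and so on $B$. The same applies to $h^{-1}$. Consequently, every $h\in\HH(X)$ induces a homeomorphism of $X_\varnothing=B$.

Finally, fix distinct $q,b\in B$. Let $U$ be the set of all $h\in\HH(X)$ with $|z_q\circ h-z_q|<d(b,q)$ on $X$, and take $M=\varnothing$. For $h\in U$ the map $v\mapsto z_q(h(\varphi_q(b,v)))$ is linearly homotopic in $\mathbb R^{n+1}\setminus\{0\}$ to the essential map $v\mapsto d(b,q)v$. By Claim \ref{essential}, $h(S_q)\subset S_q$, and Corollary \ref{test} applies.
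\end{proof}

In this example the $\cc$ coordinates correspond to a cover of the base by $\cc$ points. To lower the weight we use a base covered by $\omega_1$ nowhere dense sets. Most of the work now goes into proving homogeneity.

\begin{thm}\label{omega}
There is a homogeneous compactum of weight $\omega_1$ which is not a coset space.
\end{thm}
\begin{proof}
Let $C$ be the Cantor set with a metric $d$. Take a set $A$ disjoint from $C$, an injection $a\mapsto\bar a$ of $A$ into $C$, and a partition $A=\Gamma\cup\Lambda$ such that:
\begin{itemize}
\item $\Lambda$ is countable and has dense image in $C$;
\item $|\Gamma|=\omega_1$, and the image of $\Gamma$ has uncountable intersection with every non-empty open subset of $C$.
\end{itemize}
Let $Y=C\cup A$ be the corresponding closed subspace of the Alexandroff duplicate of $C$. The points of $A$ are isolated. A basic neighborhood of $c\in C$ is obtained by removing finitely many points of $A$ from $V\cup\{a:\bar a\in V\}$, where $V$ is a clopen neighborhood of $c$ in $C$. Both $Y$ and $Z=Y^\omega$ are first countable zero-dimensional compacta of weight $\omega_1$. Observe that
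\begin{itemize}
\item[(6)] if $\theta$ is a permutation of $A$ such that $\{a:d(\bar a,\overline{\theta(a)})\geq\varepsilon\}$ is finite for every $\varepsilon>0$, then $\theta\cup\mathrm{id}_C$ is a homeomorphism of $Y$.
\end{itemize}

For $u\in Z$ let $\ell(u)$ be the set of those $a\in A$ which occur as coordinates of $u$. Each set $F_a=\{u\in Z:a\notin\ell(u)\}$ is non-empty, closed and nowhere dense. Let $\mathbb T$ be the unit circle in the complex plane. Identify points $(u,z)$ and $(u,z')$ of $Z\times\mathbb T^A$ whenever
$$z'_a=\pm z_a\mbox{ for }a\in\Gamma\setminus\ell(u),\qquad z'_a=z_a\mbox{ for all other }a.$$
Because the sets $F_a$ are closed, this is a closed equivalence relation. So the quotient $X$ is a compactum of weight $\leq\omega_1$. It maps onto $Z$, hence $w(X)=\omega_1$. The fibres $X_u$, $u\in Z$, of this map are the components of $X$.

Fix $a\in\Gamma$ and consider the continuous function $\zeta=z_a^2:X\to\mathbb T$. If $u\notin F_a$, then $z_a$ is a continuous square root of $\zeta$ on $X_u$. If $u\in F_a$, there is no such root. Indeed, the path $z_a=e^{\pi it}$, $0\leq t\leq1$, with the other coordinates fixed, is then a loop in $X_u$ along which $\zeta$ has winding number one.

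If $h\in\HH(X)$ and $|\zeta\circ h-\zeta|<2$ on $X$, then $(\zeta\circ h)/\zeta$ omits $-1$ and so has a continuous square root. Hence $\zeta$ has a continuous square root on $X_u$ if and only if it has one on $h(X_u)$. Thus $h$ preserves the nowhere dense set $\bigcup_{u\in F_a}X_u$. By Corollary \ref{test}, $X$ is not a coset space.

We turn to homogeneity. A map $f$ between subsets of $Z$ is said to {\em preserve} a set $\Sigma\subset\Gamma$ if $\ell(f(u))\cap\Sigma=\ell(u)\cap\Sigma$ for all $u$ in its domain.

\begin{claim}\label{absorb}
Let $\Sigma\subset\Gamma$, and let $W\subset Z$ be a clopen set meeting $(A\setminus\Sigma)^\omega$. Then there is a homeomorphism of $W$ onto $Z$ which preserves $\Sigma$.
\end{claim}
There is a finite sequence $t$ of elements of $A\setminus\Sigma$ such that $W$ contains all points of $Z$ beginning with $t$. Take distinct $a,a'\in\Lambda$. For $j\geq0$ let $e_j(u)$ be the concatenation of $t$, $j$ copies of $a$, one copy of $a'$, and $u$. The maps $e_j$ preserve $\Sigma$. They embed $Z$ onto disjoint clopen subsets of $W$, and these subsets converge to the point $taaa\dots$.

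Let $(W',R)$ be one of the pairs $(W,Z)$ and $(Z,W)$. Map the topological sum $W'\oplus R$ to $W'$ as follows. On the second summand use $e_0$. On the first summand send $e_j(u)$ to $e_{j+1}(u)$ for $u\in R$ and $j\geq0$, and fix all other points. This is a homeomorphism which does not change $\ell(\cdot)\cap\Sigma$. The composition $W\to W\oplus Z\to Z$ obtained from the two pairs proves the claim.

The group $\mathbb T^A$ acts on $X$ and is transitive on each $X_u$. So it suffices, given $v\in Z$ and $v'\in\Lambda^\omega$, to find a homeomorphism of $X$ taking $X_v$ onto $X_{v'}$. Put $L=\Gamma\cap\ell(v)$ and $L_m=\Gamma\cap\{v_i:i<m\}$. Choose a decreasing clopen base $Z=V_0\supset V_1\supset\dots$ at $v$ of the form
$$V_m=V_{m,0}\times\dots\times V_{m,m-1}\times Y\times Y\times\cdots,$$
where no $V_{m,i}$ contains $\Lambda$, and $V_{m,i}=\{v_i\}$ if $v_i\in A$. Let $W_m=V_m\setminus V_{m+1}$. Every neighborhood in $Y$ of a point of $C$ meets $\Lambda$, so $W_m$ meets $(\Lambda\cup L_m)^\omega$. By Claim \ref{absorb}, there are homeomorphisms $f_m:W_m\to Z$ preserving $\Gamma\setminus L_m$.

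The set $L$ is countable, so both $\Gamma\setminus L$ and $\Lambda$ have dense images in $C$. Hence we can choose pairwise distinct points $a_j\in A$, where $a\in L$ and $j\in\mathbb Z$, such that:
\begin{itemize}
\item $a_0=a$, $a_j\in\Gamma\setminus L$ for $j>0$, and $a_j\in\Lambda$ for $j<0$;
\item $\bar a_j\to\bar a$ as $|j|\to\infty$.
\end{itemize}
Let $\theta$ be the permutation of $A$ which sends $a_j$ to $a_{j-1}$ for all $a\in L$ and $j\in\mathbb Z$, and fixes the remaining points. Define $\theta_m$ in the same way, using only $a\in L_m$. Then $\theta(\Gamma\setminus L)=\theta_m(\Gamma\setminus L_m)=\Gamma$. Moreover, at each point of $A$ the maps $\theta_m^{-1}$ and $\theta^{-1}$ agree for all large $m$.

By (6), $\theta_m$ induces a coordinatewise homeomorphism of $Z$. Let $g_m:W_m\to Z$ be $f_m$ followed by this homeomorphism. For $u\in W_m$ we have $L_m\subset\ell(u)$, so $\Gamma\setminus\ell(u)=(\Gamma\setminus L_m)\setminus\ell(f_m(u))$. Therefore
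$$\theta_m(\Gamma\setminus\ell(u))=\Gamma\setminus\ell(g_m(u)).$$
The same construction for $v'$ gives sets $W'_m$ and homeomorphisms $g'_m:W'_m\to Z$ preserving $\Gamma$. Define $g\in\HH(Z)$ by $g|W_m=(g'_m)^{-1}\circ g_m$ and $g(v)=v'$. Put $\theta_u=\theta_m$ for $u\in W_m$, and $\theta_v=\theta$. Then
\begin{itemize}
\item[(7)] $\theta_u(\Gamma\setminus\ell(u))=\Gamma\setminus\ell(g(u))$ for all $u\in Z$.
\end{itemize}
For each $a\in A$ the function $u\mapsto\theta_u^{-1}(a)$ is locally constant. So $(u,z)\mapsto(g(u),z\circ\theta_u^{-1})$ is a homeomorphism of $Z\times\mathbb T^A$. By (7), it maps equivalence classes onto equivalence classes. The induced homeomorphism of $X$ takes $X_v$ onto $X_{v'}$.
\end{proof}

\section{Moving points by small homeomorphisms}

From now on we work in the model $N^*$ of Proposition \ref{model}. In view of Proposition \ref{coset}, Theorem \ref{main} is the case $G=\HH(X)$ of the following result.

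\begin{thm}\label{general}
In $N^*$, let a complete topological group $G$ act continuously and transitively on a \v Cech-complete space $X$ with property K. If $G$ and $X$ have weight $<\cc$, then the action is micro-transitive.
\end{thm}

Proofs of the Effros theorem use either the Baire property of analytic sets or a countable sequence of approximations in $G$. Neither is available here. We replace them by the next lemma, which acts as a Baire property on the orbit of one generic point.

A {\em system} consists of a poset $Q$, a set $\mathcal B$, a family $\{\mathcal B_i:i\in I\}$ of subsets of $\mathcal B$, and relations $E\subset\mathcal B\times\mathcal B$ and $T\subset\mathcal B\times Q$. For a filter $g$ on $Q$, a {\em $g$-thread} is a family $(B_i)_{i\in I}$ such that
$$B_i\in\mathcal B_i,\quad(B_i,B_j)\in E,\quad(B_i,W)\in T\quad\mbox{for all }i,j\in I,\ W\in g.$$

\begin{lem}\label{transfer}
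In $N^*$, consider a system in which $Q$ has property K. Let $\mathcal D$ be a family of dense subsets of $Q$ and $\Delta$ a set of automorphisms of $Q$. Suppose $Q$, $\mathcal B$, $I$, $\mathcal D$ and $\Delta$ have cardinality $<\cc$. Then there is a filter $g$ on $Q$ which meets every member of $\mathcal D$ and satisfies the following condition:
\begin{itemize}
\item[(8)] for every $g$-thread $(B_i)$ and every $j\in I$ there is $W\in g$ such that, whenever $k\in\Delta$ and $W\in k(g)$, there exists a $k(g)$-thread $(B'_i)$ with $B'_j=B_j$.
\end{itemize}
\end{lem}
\begin{proof}
We may assume that the underlying sets of $Q$, $\mathcal B$ and $I$ are ordinals $<\kappa$. The system, $\mathcal D$ and $\Delta$ are then coded by one bounded subset of $\kappa$. By (2) and (3), there is $\alpha$ such that all these objects belong to $N=N_\alpha$, and $N_{\alpha+1}=N[g]$ for a filter $g$ which is $Q$-generic over $N$. In particular, $g$ meets every member of $\mathcal D$.

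Let $(B_i)\in N^*$ be a $g$-thread, let $j\in I$, and put $B=B_j$. Consider the following statement about a filter $\gamma$ on $Q$, all other parameters of which belong to $N$:
\begin{itemize}
\item[$\Phi(\gamma)$:] some poset with property K forces that there is a $\gamma$-thread whose $j$-th term is $B$.
\end{itemize}
By (1), $N^*$ is a generic extension of $N[g]$ by a poset with property K. Some condition of this poset forces that there is a $g$-thread with $j$-th term $B$. Restricting the poset below that condition, we see that $\Phi(g)$ holds in $N[g]$. By the forcing theorem, some $W\in g$ forces over $N$ that $\Phi$ holds for the generic filter.

Suppose $k\in\Delta$ and $W\in k(g)$. Since $k$ is an automorphism belonging to $N$, the filter $k(g)$ is $Q$-generic over $N$ and $N[k(g)]=N[g]$. Therefore $\Phi(k(g))$ holds in $N[g]$. Choose in $N[g]$ a poset $R$ witnessing this, and $R$-names $\dot B_i$, $i\in I$, for the terms of the thread. By (1) and Lemma \ref{absolute}, $R$ still has property K in $N^*$.

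For each $i$ the conditions deciding $\dot B_i$ form a dense subset of $R$. By (4), $N^*$ contains a filter on $R$ meeting all these sets. Let $B'_i$ be the value of $\dot B_i$ decided by this filter. For any $i,i'\in I$ a single condition forces both $\dot B_i=B'_i$ and $\dot B_{i'}=B'_{i'}$. Each requirement in the definition of a thread involves at most two terms and is absolute. Hence $(B'_i)$ is a $k(g)$-thread, and $B'_j=B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Fix $x\in X$. Choose the following objects, each of cardinality $<\cc$:
\begin{itemize}
\item a base $\mathcal B$ of $G$ consisting of non-empty open sets;
\item a base $\{U_i:i\in I\}$ at the identity of $G$;
\item a dense subgroup $\Delta$ of $G$;
\item a $\Delta$-invariant base $Q$ of $X$ consisting of non-empty open sets, with $X\in Q$.
\end{itemize}
Order $Q$ by inclusion. Two members of $Q$ are compatible exactly when they meet, so $Q$ has property K. The group $\Delta$ acts on $Q$ by automorphisms. For $z\in X$ let $g_z$ be the filter $\{W\in Q:z\in W\}$. Then $k(g_z)=g_{kz}$ for every $k\in\Delta$. Define a system by
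\begin{itemize}
\item $\mathcal B_i=\{B\in\mathcal B:BB^{-1}\cup B^{-1}B\subset U_i\}$;
\item $(B,B')\in E$ if and only if $B\cap B'\neq\varnothing$;
\item $(B,W)\in T$ if and only if $Bx\cap W\neq\varnothing$.
\end{itemize}
Each $\mathcal B_i$ covers $G$. If $hx=z$ and $h\in B_i\in\mathcal B_i$ for all $i$, then $(B_i)$ is a $g_z$-thread. Completeness gives a converse.

\begin{claim}\label{limit}
If $z\in X$ and $(B_i)$ is a $g_z$-thread, then there is $h\in\bigcap_{i\in I}\overline{B_i}$ with $hx=z$.
\end{claim}
Direct $I$ by reverse inclusion of the sets $U_i$, and choose $b_i\in B_i$. Since $B_i$ and $B_j$ have a common point, both $b_ib_j^{-1}$ and $b_i^{-1}b_j$ belong to $U_iU_j$. So $(b_i)$ is a two-sided Cauchy net, and it converges to some $h\in G$. As $B_iB_i^{-1}\subset U_i$, the limit does not depend on the choice of the points $b_i$. For a fixed $j$ we can take $b_i\in B_i\cap B_j$ for all $i$, which shows that $h\in\overline{B_j}$. For a fixed $W\in g_z$ we can take all $b_i$ with $b_ix\in W$, which shows that $hx\in\overline W$. Since $g_z$ is a base at $z$, we get $hx=z$, and the claim is proved.

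Write $X=\bigcap_{m<\omega}O_m$ with $O_m$ open in $\beta X$. Let $\mathcal D$ consist of the sets
$$D_m=\{W'\in Q:\mathrm{cl}_{\beta X}W'\subset O_m\},\quad m<\omega,$$
$$D_W=\{W'\in Q:\mathrm{cl}_XW'\subset W\mbox{ or }W'\cap W=\varnothing\},\quad W\in Q.$$
They are dense in $Q$. Let $g$ be the filter given by Lemma \ref{transfer}. By compactness there is a point $y\in\bigcap_{W\in g}\mathrm{cl}_{\beta X}W$, and $y\in X$ because $g$ meets each $D_m$.

We check that $g=g_y$. Let $W\in Q$ and take $W'\in g\cap D_W$, so that $y\in\mathrm{cl}_XW'$. If either $W\in g$ or $y\in W$, then $W'$ meets $W$, and hence $\mathrm{cl}_XW'\subset W$. This inclusion implies both $W\in g$ and $y\in W$.

Now let $U$ be a neighborhood of the identity of $G$. Take an open neighborhood $V$ of the identity with $V^3\subset U$, and $j\in I$ with $U_j\subset V$. By transitivity, $y=hx$ for some $h\in G$. Choose $B_i\in\mathcal B_i$ containing $h$ for each $i$. Then $(B_i)$ is a $g$-thread and $B_j\subset hV$, so $\overline{B_j}\subset hV^2$. Let $W\in g$ be as in (8). If $k\in\Delta$ and $ky\in W$, then $W\in k(g)=g_{ky}$, so there is a $g_{ky}$-thread with $j$-th term $B_j$. By Claim \ref{limit},
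\begin{itemize}
\item[(9)] $ky\in hV^2x$ whenever $k\in\Delta$ and $ky\in W$.
\end{itemize}

Let $z$ be any point of $W$, and choose $f\in G$ with $fy=z$. The set
$$\{k\in G:ky\in W\mbox{ and }fk^{-1}\in hVh^{-1}\}$$
is open and contains $f$, so it contains some $k\in\Delta$. By (9),
$$z=(fk^{-1})(ky)\in(hVh^{-1})hV^2x=hV^3x.$$
Thus $h^{-1}W\subset V^3x\subset Ux$. Since $hx=y\in W$, the set $Ux$ is a neighborhood of $x$.
\end{proof}

We finish with two applications. The first is an open mapping theorem. Its bound on the weight is sharp, as the identity map from the discrete reals onto $\mathbb R$ shows.

\begin{cor}
In $N^*$, every continuous homomorphism of a complete group $G$ of weight $<\cc$ onto a Polish group or a compact group is open.
\end{cor}
\begin{proof}
The target is \v Cech-complete. It is separable or dyadic, so it has property K. Its weight equals its network weight, which is $<\cc$. Apply Theorem \ref{general} to the action of $G$ on the target by left translations.
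\end{proof}

The second extends Ungar's theorem \cite{un} that $2$-homogeneous metrizable continua are locally connected.

\begin{cor}
In $N^*$, let $X$ be a continuum with property K and of weight $<\cc$. If $\HH(X)$ is transitive on ordered pairs of distinct points, then $X$ is locally connected.
\end{cor}
\begin{proof}
We may assume that $X$ is non-degenerate. The space of ordered pairs of distinct points is locally compact and has property K. By Theorem \ref{general}, $\HH(X)$ acts on it micro-transitively.

Let $O\subset X$ be open and $x\in O$. Take a non-degenerate continuum $P$ with $x\in P\subset O$, and a point $p\in P\setminus\{x\}$. The set $U=\{h\in\HH(X):h(P)\subset O\}$ is a neighborhood of the identity. So for each $z$ in some neighborhood of $x$ there is $h\in U$ with $h(p)=p$ and $h(x)=z$. The connected set $P\cup h(P)\subset O$ contains $x$ and $z$. Hence the components of $O$ are open.
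\end{proof}

\end{document}
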